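\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atoms}{\mathbb A}
\newcommand{\pds}{\mathcal P}
\newcommand{\nfa}{\mathcal A}
\newcommand{\nfb}{\mathcal B}
\newcommand{\rpush}{\rho^{\mathsf{push}}}
\newcommand{\rpop}{\rho^{\mathsf{pop}}}
\newcommand{\invreach}[1]{\mathrm{Reach}^{-1}_{\pds}(#1)}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Reachability analysis of first-order definable\\
pushdown systems by bounded runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemente and Lasota proved that backward reachability effectively preserves
regularity for pushdown systems which are first-order definable in an
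oligomorphic structure with a decidable theory. We give a short proof without
saturation. Call a run \emph{erasing} if it empties a stack holding one symbol.
We look for a number $d$ such that erasing runs of at most $2d+1$ steps achieve
nothing more than those of at most $d$ steps, and we take the latter as the
transitions of an automaton. Such a $d$ exists because there are finitely many
orbits, and the automaton is correct because runs can be concatenated. We also
rederive the complexity bound for homogeneous structures, without using normal
forms of formulas.
\end{abstract}

\section{Introduction}

\paragraph*{Context.}
In a pushdown system (PDS), the configurations from which a regular set can be
reached form a regular set, and an automaton for it can be computed. Clemente
and Lasota~\cite{CL15} extended this fact to PDS whose states, stack symbols,
and rules are first-order definable in an infinite structure, assuming only that
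the structure is oligomorphic and has a decidable theory. Their theorem covers
pushdown register automata~\cite{MRT14}, as well as systems over ordered or
nested data.

Two classical proofs are available for finite PDS (cf.~the
survey~\cite[Sec.~3]{CH14}). B\"uchi~\cite{B64} defines the transitions of the
automaton by runs of the PDS. One must then cut runs into pieces to show that
the automaton accepts enough, and give a further argument to show that its
transitions are computable. \emph{Saturation}~\cite{BEM97,FWW97} generates the
transitions by a fixpoint iteration. It is then easy to see that the automaton
accepts enough, but invariants of the iteration are needed to show that it does
not accept too much. Dowek and Jiang~\cite{DJ14} recast saturation as the
addition of derivable rules followed by cut elimination. For infinite alphabets,
\cite{CL15} runs saturation on formulas, and saturation is also the method used
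in~\cite{STS21} for forward reachability with registers.

\paragraph*{Contributions and organization.}
After fixing notation in Sec.~\ref{sec:prelim} and~\ref{sec:pds}, we prove the
theorem of~\cite{CL15} in Sec.~\ref{sec:oligo}, under its original hypotheses
and directly from the definitions. The proof keeps only the easy half of each
classical argument. Transitions are defined by runs, as in B\"uchi's proof, so
the automaton does not accept too much. These runs have length at most $d$, so a
first-order formula describes them. Finally, $d$ is chosen by comparing it with
$2d+1$, which makes the accepted set closed under predecessors, as in the
saturation proof. There is no fixpoint operator and no invariant, and runs of
the PDS are never cut into pieces or normalized.

Three further ingredients are borrowed. The termination argument, that an
increasing chain of unions of orbits stabilizes, is the one of~\cite{CL15}.
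Viewing a finite automaton as a PDS which only pops is
standard~\cite{DJ14,TSS22}. Describing runs of bounded length by a formula, and
asking which bound suffices, is the idea of bounded model
checking~\cite{BCCZ99}. Our contribution is the test of $d$ against $2d+1$ and
the resulting proof, which we have not seen elsewhere.

In Sec.~\ref{sec:homo} we recover the complexity bound of~\cite{CL15} for
homogeneous structures. For the sake of efficiency we do compute a closure
there, but on a finite set of orbits. In Sec.~\ref{sec:concl} we comment on the
role of the hypotheses.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Atoms.}
Throughout, $\atoms$ is a countably infinite structure over a finite vocabulary
containing equality. Its automorphisms act on $\atoms^n$ coordinatewise, and the
\emph{orbit} of a tuple is the set of its images. The structure is
\emph{oligomorphic} if each $\atoms^n$ has finitely many orbits. Its
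\emph{first-order satisfiability problem} is to decide whether a given formula
holds of some tuple in $\atoms$.

\paragraph*{FO-definable sets.}
A first-order formula $\varphi(x_1,\dots,x_n)$ without parameters defines a set
$[\varphi]\subseteq\atoms^n$, where $\atoms^0$ is a singleton. An
\emph{FO-definable set} is a finite disjoint union
$\biguplus_{\ell\in L}[\varphi_\ell]$ of such \emph{components}, possibly of
different dimensions $n$. Subsets are given by one formula per component, and
relations are subsets of products. Products, Boolean operations, projections,
and compositions of relations preserve FO-definability effectively, since they
are expressed by connectives and quantifiers.

Automorphisms preserve formulas, so an FO-definable set is a union of orbits,
and of finitely many when $\atoms$ is oligomorphic. When satisfiability is
decidable, so is equality of FO-definable subsets: in each component, check that
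the symmetric difference is unsatisfiable.

\paragraph*{FO-definable NFA.}
An \emph{FO-definable NFA} $\nfa=\tuple{\Gamma,Q,F,\delta}$ has an alphabet
$\Gamma$, states $Q$, final states $F\subseteq Q$, and transitions
$\delta\subseteq Q\times\Gamma\times Q$, all of them FO-definable. It
\emph{accepts $w$ from $q$} if some path labelled by $w$ leads from $q$ to $F$.

\section{First-order definable pushdown systems}
\label{sec:pds}

An \emph{FO-definable PDS} $\pds=\tuple{\Gamma,P,\rpush\cup\rpop}$ has
FO-definable sets of stack symbols $\Gamma$, states $P$, push rules
$\rpush\subseteq P\times\Gamma\times P\times\Gamma\times\Gamma$, and pop rules
$\rpop\subseteq P\times\Gamma\times P$. We write a configuration
$(p,w)\in P\times\Gamma^*$ as $pw$, with the top of the stack on the left; thus
$p$ alone has an empty stack. For every $w\in\Gamma^*$ there are steps
\[
  paw\to p'bcw \quad\text{if }(p,a,p',b,c)\in\rpush,
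  \qquad
  paw\to p'w \quad\text{if }(p,a,p')\in\rpop .
\]
In particular, a run remains a run when a fixed word is placed below all its
stacks. We write $\invreach{C}$ for the set of configurations having a run,
possibly empty, into a set $C$.

An FO-definable NFA $\nfa=\tuple{\Gamma,Q,F,\delta}$ with $P\subseteq Q$
recognizes the \emph{regular} set of configurations
\[
  L_\pds(\nfa)=\{\,pw \mid p\in P \text{ and $\nfa$ accepts $w$ from $p$}\,\}.
\]
As in~\cite{CL15}, we may suppose that no transition of $\nfa$ enters $P$.%
\footnote{Otherwise take the states $P\uplus\hat Q$, where $\hat Q$ is a copy of
$Q$, and the final states $(F\cap P)\uplus\hat F$. Replace each transition
$(q,a,r)$ by $(\hat q,a,\hat r)$ and, if $q\in P$, also by $(q,a,\hat r)$. This
preserves $L_\pds(\nfa)$, and increases the size and the width (see
Sec.~\ref{sec:homo}) at most polynomially.}

\section{Preservation of regularity I: Bounded runs over oligomorphic atoms}
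\label{sec:oligo}

\begin{theorem}[{\cite[Sec.~4]{CL15}}]
\label{thm:oligo}
Suppose that $\atoms$ is oligomorphic and that its first-order satisfiability
problem is decidable. Given an FO-definable PDS $\pds$ and an FO-definable NFA
$\nfa$ over $\atoms$, one can compute an FO-definable NFA $\nfb$ over $\atoms$
with $L_\pds(\nfb)=\invreach{L_\pds(\nfa)}$.
\end{theorem}

\begin{proof}
Add to $\pds$ the states of $\nfa$, and add the transitions $\delta$ as pop
rules. Write $\Rightarrow$ for a step of this larger system. After a step from
$\delta$ the state is outside $P$, where no rule of $\pds$ applies. So the
$\Rightarrow$-runs starting in a state $p\in P$ are exactly the runs of $\pds$
followed by runs of $\nfa$, and
\begin{equation}
\label{eq:goal}
  pw\in\invreach{L_\pds(\nfa)}
  \quad\text{if and only if}\quad
  pw\Rightarrow^* f \text{ for some } f\in F .
\end{equation}
For $d\geq1$, let $\Rightarrow^{\leq d}$ denote at most $d$ steps, and put
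\[
  \delta_d=\{\,(q,a,q')\in Q\times\Gamma\times Q \mid qa\Rightarrow^{\leq d}q'\,\}.
\]
The algorithm is:
\[
  \boxed{\ \text{find the least $d\geq1$ with $\delta_d=\delta_{2d+1}$, and
  output $\nfb=\tuple{\Gamma,Q,F,\delta_d}$.}\ }
\]

\emph{Effectiveness.}
A run which empties the stack within $d$ steps stays in the FO-definable set
$Q\times\Gamma^{\leq d}$. On this set $\Rightarrow$ is FO-definable, by the
formulas of the rules together with equalities for the untouched symbols.
Composing its reflexive closure $d$ times gives formulas for $\delta_d$. Hence
the test $\delta_d=\delta_{2d+1}$ is decidable. It succeeds for some $d$,
because $\delta_1\subseteq\delta_2\subseteq\cdots$ are unions of the finitely
many orbits of $Q\times\Gamma\times Q$, so this chain is eventually constant.

\emph{Correctness.}
The transitions of $\nfb$ have three properties.
\begin{enumerate}
\item[(i)] Each transition $(q,a,q')$ satisfies $qa\Rightarrow^*q'$.
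\item[(ii)] Each element of $\rpop\cup\delta$ is a transition.
\item[(iii)] If $(p,a,p',b,c)\in\rpush$, and $(p',b,r)$ and $(r,c,s)$ are
  transitions, then so is $(p,a,s)$.
\end{enumerate}
The first two hold by the definition of $\delta_d$. The third holds since the
run
\[
  pa\ \Rightarrow\ p'bc\ \Rightarrow^{\leq d}\ rc\ \Rightarrow^{\leq d}\ s
\]
puts $(p,a,s)$ in $\delta_{2d+1}=\delta_d$.

Let $X$ be the set of all $qw\in Q\times\Gamma^*$ such that $\nfb$ accepts $w$
from $q$. By~(i), each member of $X$ has a $\Rightarrow$-run to some $f\in F$.
Conversely, $X$ contains every $f\in F$, and it is closed under
$\Rightarrow$-predecessors. Indeed, to go back over a pop, prepend to the
accepting path the transition given by~(ii); to go back over a push, replace its
first two transitions by the one given by~(iii). Thus $qw\in X$ if and only if
$qw\Rightarrow^*f$ for some $f\in F$, and~\eqref{eq:goal} concludes the proof.
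\end{proof}

Decidability of reachability follows. For an FO-definable set
$I\subseteq P\times\Gamma$ of initial configurations, some member of $I$ reaches
$L_\pds(\nfa)$ exactly when $\delta_d$ meets $I\times F$, which is a
satisfiability question.

\begin{example}
Consider the running example of~\cite{CL15}, over $(\mathbb Q,\leq)$. The PDS
has one state $p$, stack alphabet $\mathbb Q$, and only the rules $py\to py'y$
for $y<y'$. The NFA has further states $\ell_0(x)$, which are final, and
$\ell_1(x)$, for $x\in\mathbb Q$. Its transitions are $(p,y,\ell_0(x))$ and
$(\ell_1(y),y,\ell_0(x))$ for $x\leq y$, and $(\ell_0(y),y,\ell_1(x))$ for
$x\geq y$. From $p$ it can therefore read only words with
$a_1\geq a_2\leq a_3\geq\cdots$. Erasing runs with one push have three steps,
and yield the triples $(p,y,\ell_1(x))$ for $x\geq y$. After two or more pushes
the top three symbols strictly decrease, and the stack cannot be emptied. Hence
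$\delta_1=\delta_2\neq\delta_3=\delta_4=\cdots$, and the algorithm stops at
$d=3$.
\end{example}

\begin{remark}[The test is tight]
\label{rem:tight}
One cannot replace $2d+1$ by $2d$. Take $P=Q=F=\{p\}$, $\delta=\emptyset$, and
the rules $pa_0\to p$ and $pa_{i+1}\to pa_ia_i$ for $0\leq i<k$. Erasing $a_i$
takes exactly $2^{i+1}-1$ steps. For $d=2^{i+1}-1$ with $i<k$ we get
$\delta_d=\delta_{2d}$, although $(p,a_{i+1},p)$ is still missing. The same
example shows that $d$ can be exponential for a finite PDS. So the gain over
saturation is in the proof, and not in the running time, on which
Theorem~\ref{thm:oligo} makes no claim.
\end{remark}

\section{Preservation of regularity II: Orbits of homogeneous atoms}
\label{sec:homo}

A relational structure $\atoms$ is \emph{homogeneous} if isomorphisms between
its finite induced substructures always extend to automorphisms. Its
\emph{induced substructure problem} is to decide whether a given finite
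structure is isomorphic to an induced substructure of $\atoms$. The \emph{size}
$m$ of an input $(\pds,\nfa)$ is the total length of its formulas, and its
\emph{width} $n$ is the largest number of variables, free or bound, in one of
them.

\begin{theorem}[{\cite[Sec.~5]{CL15}}]
\label{thm:homo}
Suppose that $\atoms$ is relational and homogeneous, and that its induced
substructure problem is decidable in time $T(k)$ on inputs of size at most $k$.
Then an FO-definable NFA $\nfb$ with $L_\pds(\nfb)=\invreach{L_\pds(\nfa)}$ can
be computed in time $2^{\poly(n)}\cdot\poly(m)\cdot T(\poly(n))$.
\end{theorem}

In view of Remark~\ref{rem:tight} we do not search for $d$. The correctness
argument above used only (i)--(iii), so it suffices to compute any FO-definable
transition relation $\alpha\subseteq Q\times\Gamma\times Q$ with these
properties. We translate the input into lists of orbits once, and then apply the
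usual saturation rule to these finite lists. Rules are applied orbit by orbit in
a similar way in~\cite{CL15timed,CL18}, and the types below are the legal
clauses of~\cite{CL15}. What we avoid is the prenexing and the repeated
normalization of formulas.

\begin{proof}
\emph{Listing orbits.}
The \emph{type} of a tuple in $\atoms^j$ is the set of atomic formulas over
$x_1,\dots,x_j$ which it satisfies. By homogeneity, two tuples have the same
type exactly when they lie in the same orbit. We store an orbit as its type,
together with the index of its component. The projection of an orbit onto some
coordinates is an orbit, and its type is obtained by discarding the other
variables and renaming.

There are $\poly(j)$ atomic formulas. A set of them is a type if and only if its
equalities form an equivalence on the variables, it is closed under replacing a
variable by an equivalent one, and the structure it describes on the equivalence
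classes is isomorphic to an induced substructure of $\atoms$. So we can list the
orbits of all $\atoms^j$ with $j\leq3n$ in time $2^{\poly(n)}\cdot T(\poly(n))$.

\emph{Reading the input.}
Name the variables of an input formula so that they are among $x_1,\dots,x_n$,
and write $\forall$ as $\neg\exists\neg$. For each subformula, bottom-up, list
the orbits of $\atoms^n$ on which it holds. An atomic formula is looked up in
the type, and connectives are Boolean operations on lists. The formula
$\exists x_i\,\psi$ holds on an orbit $O$ if and only if $\psi$ holds on some
orbit with the same projection as $O$ onto the coordinates other than $i$. At
the end, project onto the free variables.

\emph{Closing under push rules.}
The set $W=\rpush\times Q\times Q$ has at most $m^3$ components, each of
dimension at most $3n$. We list its orbits by testing the projections onto the
three factors. Let $\pi_0,\pi_1,\pi_2$ send $(p,a,p',b,c,r,s)\in W$ to
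$(p,a,s)$, $(p',b,r)$, and $(r,c,s)$, respectively. Start with
$\alpha=\rpop\cup\delta$. As long as some orbit $O$ of $W$ satisfies
\[
  \pi_1(O)\subseteq\alpha,\qquad \pi_2(O)\subseteq\alpha,\qquad
  \pi_0(O)\not\subseteq\alpha,
\]
add the orbit $\pi_0(O)$ to $\alpha$. Properties (i) and~(ii) hold initially.
Property~(i) persists, since each added triple comes from an element of $O$,
which gives a run $pa\Rightarrow p'bc\Rightarrow^*rc\Rightarrow^*s$.
Property~(iii) holds at the end: as $\alpha$ is a union of orbits, whenever
$\pi_1$ and $\pi_2$ send an element of $W$ into $\alpha$, they send its whole
orbit into $\alpha$, and then so does $\pi_0$.

Each orbit of $W$ is used at most once, and all lists have length at most
$2^{\poly(n)}\cdot\poly(m)$. Hence the last two phases take time
$2^{\poly(n)}\cdot\poly(m)$. We output $\nfb=\tuple{\Gamma,Q,F,\alpha}$, writing
each component of $\alpha$ as a disjunction over its orbits, and each orbit as
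the conjunction of the atomic formulas in its type and the negations of the
others.
\end{proof}

In particular, the construction takes exponential time when $T$ is a polynomial.
For any $T$ and any fixed width it takes polynomial time, with an exponent
independent of the width. The same bounds hold for deciding reachability from
$I\subseteq P\times\Gamma$, by scanning the orbits of $\alpha$ for one inside
$I\times F$.

\section{Conclusions}
\label{sec:concl}

We have obtained effective preservation of regularity from a single equality,
$\delta_d=\delta_{2d+1}$, between relations defined directly by the rules of the
system. Each hypothesis of Theorem~\ref{thm:oligo} has one task: definability
lets us write this equality down, decidability lets us check it, and
oligomorphicity makes it true for some $d$. The correctness argument uses none
of them. Thus, over any structure whatsoever, a number $d$ satisfying the
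equality certifies that $\tuple{\Gamma,Q,F,\delta_d}$ recognizes the backward
reachability set.

\begin{thebibliography}{99}

\bibitem{BCCZ99}
A.~Biere, A.~Cimatti, E.~Clarke, and Y.~Zhu.
Symbolic model checking without BDDs.
In \emph{Proc.\ TACAS}, 1999.

\bibitem{BEM97}
A.~Bouajjani, J.~Esparza, and O.~Maler.
Reachability analysis of pushdown automata: Application to model-checking.
In \emph{Proc.\ CONCUR}, 1997.

\bibitem{B64}
J.~R. B\"uchi.
Regular canonical systems.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 6:91--111, 1964.

\bibitem{CH14}
A.~Carayol and M.~Hague.
Saturation algorithms for model-checking pushdown systems.
In \emph{Proc.\ AFL}, 2014. arXiv:1405.5593.

\bibitem{CL15}
L.~Clemente and S.~Lasota.
Reachability analysis of first-order definable pushdown systems.
In \emph{Proc.\ CSL}, 2015. arXiv:1504.02651.

\bibitem{CL15timed}
L.~Clemente and S.~Lasota.
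Timed pushdown automata revisited.
In \emph{Proc.\ LICS}, 2015. arXiv:1503.02422.

\bibitem{CL18}
L.~Clemente and S.~Lasota.
Binary reachability of timed pushdown automata via quantifier elimination and
cyclic order atoms.
In \emph{Proc.\ ICALP}, 2018. arXiv:1804.10772.

\bibitem{DJ14}
G.~Dowek and Y.~Jiang.
Cut-elimination and the decidability of reachability in alternating pushdown
systems. arXiv:1410.8470, 2014.

\bibitem{FWW97}
A.~Finkel, B.~Willems, and P.~Wolper.
A direct symbolic approach to model checking pushdown systems.
In \emph{Proc.\ INFINITY}, ENTCS~9, 1997.

\bibitem{MRT14}
A.~S. Murawski, S.~J. Ramsay, and N.~Tzevelekos.
Reachability in pushdown register automata.
In \emph{Proc.\ MFCS}, 2014.

\bibitem{STS21}
R.~Senda, Y.~Takata, and H.~Seki.
Forward regularity preservation property of register pushdown systems.
\emph{IEICE Transactions on Information and Systems}, 2021.
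doi:10.1587/transinf.2020FCP0008.

\bibitem{TSS22}
Y.~Takata, R.~Senda, and H.~Seki.
Reduction of register pushdown systems with freshness property to pushdown
systems in LTL model checking. arXiv:2203.11826, 2022.

\end{thebibliography}

\end{document}
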